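# An Euler-type scheme with zero bias for multidimensional transmission PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Étoré and Martinez constructed a stochastic Euler scheme for $\partial_tu=\nabla\cdot(a\nabla u)$ when the matrix $a$ jumps across a curved interface. They proved that its bias is $O(\sqrt h)$ for very regular initial data. We show that this rate is sharp for their scheme. We then construct an Euler-type scheme with a rarely used correction step. Once $h$ is below a threshold, its bias is exactly zero for every bounded Borel initial condition. The coefficients need only be piecewise $C^2$, and the expected cost of a sample is polynomial in the dimension.

## 1. Introduction

### Setting

Let $\rho:\mathbb R^d\to\mathbb R$, $D_\pm=\{\pm\rho>0\}$, $\Gamma=\{\rho=0\}$, and $a=a_\pm$ on $D_\pm$. We assume the following for some $\Lambda\ge1$.

**(H)** The matrices $a_\pm$ are symmetric and $C^2$ on $\mathbb R^d$, with $\Lambda^{-1}I\le a_\pm\le\Lambda I$. The function $\rho$ is $C^3$, and $|\nabla\rho|\ge\Lambda^{-1}$ on $\{|\rho|\le1\}$. The partial derivatives of orders 1 and 2 of the entries of $a_\pm$, and of orders 1, 2 and 3 of $\rho$, are bounded by $\Lambda$.

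The transmission problem is
$$\partial_tu=\nabla\cdot(a\nabla u)\ \text{ off }\Gamma,\qquad u\text{ and }\nabla\rho\cdot a\nabla u\text{ continuous across }\Gamma,\qquad u(0,\cdot)=u_0 .$$

Let $A=\nabla\cdot(a\nabla)$ be the self-adjoint operator on $L^2(\mathbb R^d)$ with domain $\mathcal D(A)=\{f\in H^1:\nabla\cdot(a\nabla f)\in L^2\}$. We use the following classical facts of Nash and Aronson; see [A, S]. The semigroup $P_t=e^{tA}$ has a nonnegative kernel $p_t(x,y)$ that is jointly continuous for $t>0$, has a Gaussian upper bound, and satisfies $\int p_t(x,y)\,dy=1$.

For bounded Borel $u_0$, the solution is $u(t,x)=P_tu_0(x)=\int p_t(x,y)u_0(y)\,dy$. It is continuous for $t>0$. For the data considered in [EM], it is the classical solution constructed there.

### Previous results

Put $m'=\lceil2+d/4\rceil+1$. Étoré and Martinez [EM, Theorem 5.1] assume that $a$ is uniformly elliptic, $a_\pm\in C_b^{2m'-1}(\bar D_\pm)$, $\Gamma$ is bounded and $C^{2m'}$, and $u_0\in\mathcal D(A^{m'+2})$. For their transformed Euler scheme with step $h=T/n$, they prove that for large $n$
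$$|u(T,x)-\mathbb E\,u_0(X^{\rm EM}_n)|\le K\sqrt h. \tag{1}$$
To my knowledge, this is the best proved rate for a stochastic scheme for this problem with variable anisotropic coefficients and a curved interface.

Their hypotheses imply (H). Take for $\rho$ a multiple of the signed distance, made constant away from $\Gamma$. Extend $a_\pm$ slightly across $\Gamma$ and interpolate with $I$.

Related results are known in other settings.

* In dimension one, there are convergence rates for Euler-type schemes [MT, F] and exact simulation methods [EM1].
* Lejay and Maire [LM] give higher-order interface moves for piecewise constant diffusivity. Kuznetsov and Sipin [KS] give mean value formulas and random walk estimators for certain elliptic Dirichlet problems with discontinuous coefficients.
* Without an interface, Blanchet and Zhang [BZ] simulate multidimensional diffusions exactly, with infinite expected cost. Blanchet, Jin and Liu [BJL] recently achieved finite expected cost. Both works assume continuously differentiable coefficients.

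### New results

We use the real-number model of computation. Arithmetic, comparisons, $\sqrt{\ }$, $\exp$, $\log$, $\operatorname{erfc}$, and drawing a uniform or Gaussian variable each cost one operation. The numbers $d,\Lambda$ are known. A *query* returns $a_\pm$, $\rho$ and the derivatives listed in (H) at one point.

**Theorem 1.** There is an absolute constant $c$ with the following property. Assume (H), let $x\in\mathbb R^d$, and let $h=T/n\le h_0:=(2d\Lambda)^{-c}$. The scheme of Section 4 produces $\bar X_0=x,\bar X_1,\dots,\bar X_n$ such that:

1. $(\bar X_j)$ is a Markov chain with transition density exactly $p_h$. In particular,
$$\mathbb E\,u_0(\bar X_n)=u(T,x)\qquad\text{for every bounded Borel }u_0 .$$
2. Apart from one query at $x$, the scheme makes one query per proposed point. The number $N$ of proposals satisfies
$$\mathbb EN\le n\,(1+16h^{1/4}),\qquad \mathbb P(N>m)\le e^{\,n-m/128}\quad(m\in\mathbb N).$$
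3. The expected number of operations is at most $n\,\big(2d\Lambda\log(1/h)\big)^c$.

Thus the right side of (1) becomes $0$. The smoothness and compatibility conditions on $u_0$ disappear. The regularity required of $a_\pm$ and $\Gamma$ is lower and does not grow with $d$, and $\Gamma$ may be unbounded.

Taking $n=\lceil T/h_0\rceil$ has two further consequences.

* Root mean square error $\varepsilon$ costs $O(\varepsilon^{-2})$ operations, with a constant polynomial in $d$ and $\Lambda$. Plain Monte Carlo based on (1) costs $O(\varepsilon^{-4})$.
* If the scheme is stopped after a fixed budget of $m$ proposals, its total variation error is $O(e^{-m/128})$. With $m$ steps, (1) gives $O(m^{-1/2})$, and only for regular data.

A change of scheme is necessary to improve on (1).

**Theorem 2.** Let $d=1$, with $a=1$ on $[0,\infty)$ and $a=K^2$ on $(-\infty,0)$, where $K\ge30$. Let $T=1$ and $u_0(x)=e^{-x^2/(4a(x))}$. Then $u_0\in\mathcal D(A^j)$ for every $j$, and the scheme of [EM] started at $0$ satisfies
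$$\liminf_{n\to\infty}\sqrt n\,\big(u(1,0)-\mathbb E\,u_0(X^{\rm EM}_n)\big)>0 .$$

### Method and credits

We build an explicit nonnegative subsolution $\phi$ that starts from $\delta_x$ and satisfies the transmission condition exactly. By Duhamel's formula, $p_h(x,\cdot)$ equals $\phi(h,\cdot)$ plus a positive mixture of transition densities. The mixing density is $A\phi-\partial_s\phi$, and its mass is small. Both pieces can be sampled by rejection.

Random walks based on mean value formulas for approximate fundamental solutions are classical; see Ermakov, Nekrutkin and Sipin [ENS]. Our flat kernel comes from the joint law of skew Brownian motion with its local and occupation times [ABTWW]. We prove the properties of it that we need. Our chart is an explicit variant of the co-normal correction of [EM]. We also use two sampling devices from [MSH] and [D].

**Constants.** In Sections 2–5, $C\ge1$ denotes a number bounded by an absolute power of $2d\Lambda$, and $c$ denotes an absolute constant. Both may change from line to line. Factors such as $C^d$ are written $e^C$. For absolute $j,\epsilon>0$, an inequality $C\log^j(1/s)\le s^{-\epsilon}$ holds for all $s\le1/C'$, where $C'$ is another such number. We impose finitely many conditions of the form $h\le1/C$, and these define $h_0$. The exponent $c$ in Theorem 1 is effective, but we do not optimise it.

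## 2. The kernel for a flat interface

Fix $\kappa_\pm\in[1/C,C]$, symmetric $(d-1)\times(d-1)$ matrices $C^{-1}I\le\Sigma_\pm\le CI$, and $\eta_0\ge0$. All estimates are uniform in $\eta_0$.

Write $\zeta=(z,\eta)\in\mathbb R^{d-1}\times\mathbb R$ and $\zeta_0=(0,\eta_0)$. If $d=1$, the variable $z$ is absent. Let $\kappa=\kappa_\pm$ for $\pm\eta>0$, and put
$$r=\kappa\eta,\quad r_0=\kappa_+\eta_0,\quad r^\pm=\max(\pm r,0),\quad\bar\kappa=\kappa_++\kappa_-,\quad\Sigma(\theta)=\theta\Sigma_++(1-\theta)\Sigma_- .$$
Define
$$\gamma_s(b)=\frac{e^{-b^2/(4s)}}{\sqrt{4\pi s}},\qquad H_s(b)=\frac bs\gamma_s(b)=-2\gamma_s'(b),\qquad\Phi_\Sigma(z)=\frac{e^{-z\cdot\Sigma^{-1}z/4}}{\sqrt{\det(4\pi\Sigma)}} .$$
For $b>0$, the Laplace transform of $s\mapsto H_s(b)$ is $e^{-b\sqrt\lambda}$. For $l>0$ set
$$b_+=r_0+r^++\kappa_+l,\qquad b_-=r^-+\kappa_-l .$$
Then
$$\int_0^sH_t(b_+)H_{s-t}(b_-)\,dt=H_s(b_++b_-),\qquad\int_0^\infty H_s(b_++b_-)\,dl=\frac2{\bar\kappa}\gamma_s(r_0+|r|). \tag{2}$$

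The flat kernel is $g=g_1+g_2>0$, where
$$g_1(s,\zeta)=\mathbf 1_{r>0}\,\kappa_+^{-1}\big[\gamma_s(r-r_0)-\gamma_s(r+r_0)\big]\Phi_{s\Sigma_+}(z),$$
$$g_2(s,\zeta)=\int_0^\infty\!\!\int_0^sH_t(b_+)H_{s-t}(b_-)\,\Phi_{s\Sigma(t/s)}(z)\,dt\,dl .$$
A change of variables gives the scaling relation
$$g(s,\zeta;\eta_0)=s^{-d/2}g(1,\zeta/\sqrt s;\eta_0/\sqrt s). \tag{3}$$
By (2) and the inequality $r_0+|r|\ge|r-r_0|\ge|\eta-\eta_0|/C$,
$$g(s,\zeta)\le e^Cs^{-d/2}e^{-|\zeta-\zeta_0|^2/(Cs)}. \tag{4}$$

**Lemma 3.** The function $\kappa^2g(s,\cdot)$ is a probability density on $\mathbb R^d$. It can be sampled with $O(d^3)$ operations.

*Proof.* We must sample $(z,r)$ from $\kappa g\,dz\,dr$. We first generate $r$ and a time $t\in[0,s]$.

Draw $\hat r$ with density $\gamma_s(\cdot-r_0)$. With probability $(1-e^{-r_0\hat r/s})^+$, put $r=\hat r$ and $t=s$. This gives the sub-density $\mathbf 1_{r>0}[\gamma_s(r-r_0)-\gamma_s(r+r_0)]$.

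On the complementary event, $|\hat r|$ has sub-density $2\gamma_s(r_0+\cdot)$. Put $r=\pm|\hat r|$ with probabilities $\kappa_\pm/\bar\kappa$. Define $l>0$ by
$$(r_0+|r|+\bar\kappa l)^2=(r_0+|r|)^2+4sE,$$
where $E$ is standard exponential. Then $(r,l)$ has sub-density $\kappa H_s(b_++b_-)$.

On this event it remains to draw $t$ with density proportional to $H_t(b_+)H_{s-t}(b_-)$. We follow [MSH]. Use the increasing bijections
$$v=\frac t{s-t}\in(0,\infty),\qquad\chi=\frac{b_-\sqrt v-b_+/\sqrt v}{\sqrt{2s}}\in\mathbb R .$$
The required density of $\chi$ is proportional to $\pi_*(\chi)e^{-\chi^2/2}$, where
$$\pi_*(\chi)=\frac{b_+b_-(1+v)}{(b_++b_-)(b_++b_-v)} .$$
Changing the sign of $\chi$ replaces $v$ by $b_+^2/(b_-^2v)$, and so $\pi_*(\chi)+\pi_*(-\chi)=1$. It therefore suffices to draw a standard normal $\chi$, keep it with probability $\pi_*(\chi)$, and otherwise change its sign.

In both cases, finish by drawing $z$ from $\Phi_{s\Sigma(t/s)}$. The two cases produce $\kappa g_1$ and $\kappa g_2$ respectively. ∎

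**Lemma 4.** For $s>0$, the function $g$ is smooth in $(s,\zeta)$ on each closed half-space $\{\pm\eta\ge0\}$, and there
$$\partial_sg=\Sigma_\pm:\nabla_z^2g+\kappa_\pm^{-2}\partial_\eta^2g. \tag{5}$$
Both $g$ and $\partial_\eta g$ are continuous across $\eta=0$. The $\zeta$-derivatives of $g(1,\cdot)$ of order at most 3 are bounded by $e^C$.

*Proof.* For $g_1$, the smoothness, the equation and the bounds are immediate.

The function $g_2$ is continuous in $(s,z)$, by dominated convergence after the substitution $t=s\theta$. Its Fourier transform in $z$ and Laplace transform in $s$ is
$$\hat g_2=\int_0^\infty e^{-\omega_+b_+-\omega_-b_-}\,dl=\frac{e^{-\omega_+(r_0+r^+)-\omega_-r^-}}{\kappa_+\omega_++\kappa_-\omega_-},\qquad\omega_\pm=\sqrt{\lambda+\xi\cdot\Sigma_\pm\xi}.$$
Choose $\sigma=1/C$ with $\Sigma_\pm\ge\sigma I$. For fixed $\xi$, the transform is holomorphic in $\lambda\notin(-\infty,-\sigma|\xi|^2]$ and is $O(|\lambda|^{-1/2})$ at infinity. We may therefore invert it along the parabola $\lambda=(1+iv)^2-\sigma|\xi|^2$, $v\in\mathbb R$:
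$$g_2(s,\zeta)=\frac2{(2\pi)^d}\int_{\mathbb R^{d-1}}\int_{\mathbb R}e^{i\xi\cdot z+\lambda s}\,\hat g_2\,(1+iv)\,dv\,d\xi .$$
On the parabola, $|e^{\lambda s}|=e^{s(1-v^2-\sigma|\xi|^2)}$. Also $\operatorname{Re}\omega_\pm\ge1$, because adding a nonnegative number to $(1+iv)^2$ does not decrease the real part of its square root.

We can thus differentiate under the integral any number of times on each half-space. This gives the smoothness and the bounds. The identity $\lambda=-\xi\cdot\Sigma_\pm\xi+\omega_\pm^2$ gives (5).

Both $g_1$ and $g_2$ are continuous at $\eta=0$. The jump $\partial_\eta g_2(0+)-\partial_\eta g_2(0-)$ is given by the same contour integral with $\hat g_2$ replaced by $-e^{-\omega_+r_0}$. It equals $-H_s(r_0)\Phi_{s\Sigma_+}(z)$; when $r_0=0$, both expressions vanish. The jump of $\partial_\eta g_1$ is $+H_s(r_0)\Phi_{s\Sigma_+}(z)$, so the two jumps cancel. ∎

The next lemma bounds the derivatives of $g$ by $g$ itself, up to logarithms.

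**Lemma 5.** There is $C_0\le C$ such that $L(s,\zeta):=C_0-\log\big(s^{d/2}g(s,\zeta)\big)\ge3$ and, on each half-space,
$$|\nabla_\zeta g|\le Cs^{-1/2}L^2g,\qquad|\nabla_\zeta^2g|\le Cs^{-1}L^3g .$$

*Proof.* By (3), it suffices to prove the bounds at $s=1$.

*Derivatives in $s$ and $z$.* Write the bracket in $g_1$ as $\frac12\int_{|r-r_0|}^{r+r_0}H_s(b)\,db$, and substitute $t=s\theta$ in $g_2$. For fixed $\eta$, this gives a representation
$$g(s,z,\eta)=\int s^{-m}e^{-W/s}\,d\mu,\qquad W=W_0+\tfrac14z\cdot\Sigma(\theta)^{-1}z .$$
Here $\mu$ is a positive measure independent of $(s,z)$. The quantities $W_0\ge0$, $\theta\in[0,1]$ and $m\in\{\frac{d+2}2,\frac{d+3}2\}$ depend only on the integration variable. By (4), we can choose $C_0$ so that
$$g(1,\zeta)\le\int e^{-W/2}d\mu\le2^{(d+3)/2}g(2,\zeta)\le e^{C_0-3}.$$
Hence $L\ge3$ and $e^{-L}\int e^{-W/2}d\mu\le g$. Splitting the integral at $W=4L$ gives
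$$\int(1+W)^2e^{-W}d\mu\le25L^2g+c\,e^{-L}\!\int e^{-W/2}d\mu\le cL^2g .$$
At $s=1$, each of $\partial_s$, $\nabla_z$, $\nabla_z^2$, $\nabla_z^3$ and $\partial_s\nabla_z$ multiplies the integrand by a factor of size at most $C(1+W)^2$. These derivatives of $g$ are therefore bounded by $CL^2g$. Equation (5) then gives
$$|\partial_\eta^2g|+|\partial_\eta^2\nabla_zg|\le CL^2g. \tag{6}$$

*The derivative $\partial_\eta g$.* Fix $z$ and let $f=g(1,z,\cdot)$. This function is positive, $C^1$ on $\mathbb R$, and piecewise $C^2$. The bound (6) reads $|f''|\le Cf(C_0-\log f)^2$. Its right side is an increasing function of $f$, because $L\ge3$.

Fix $\eta$, let $R$ be the value of this right side at $\eta$, and let $p=|f'(\eta)|$. Move from $\eta$ in the direction in which $f$ decreases. As long as $f$ keeps decreasing, $|f''|\le R$. Hence $f$ decreases over a distance at least $p/R$, and drops by at least $p^2/(2R)$. Positivity forces $p^2\le2Rf(\eta)$. Thus $|\partial_\eta g|\le CLg$.

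*Mixed derivatives.* The last bound says that $|\partial_\eta L|\le CL$. So on $[\eta,\eta+\delta]$, with a suitable $\delta=1/(CL)$, the function $L$ changes by at most 1 and $g$ changes by a factor at most $e$.

The function $\psi=\partial_{z_i}g(1,z,\cdot)$ is $C^1$ and piecewise $C^2$ by Lemma 4. On this interval, $|\psi|+|\psi''|\le CL^2g$, with the right side evaluated at $\eta$. Taylor's formula gives
$$|\psi'(\eta)|\le2\delta^{-1}\sup|\psi|+\delta\sup|\psi''|\le CL^3g .\qquad∎$$

## 3. An explicit subsolution

Fix $x\in\mathbb R^d$ and $h\le h_0$. For $s\le h$, let $Q_s$ be the cube with centre $x$ and side $s^{1/3}$. Put $Q=Q_h$. On $Q$ we have $|\rho-\rho(x)|\le\frac12$.

We first normalise the data.

* If $|\rho(x)|>\frac12$, then $Q$ lies in a single region $D_\epsilon$, $\epsilon\in\{+,-\}$. Replace $(a_+,a_-,\rho)$ by $(a_\epsilon,a_\epsilon,y\mapsto y_1-x_1)$.
* If $-\frac12\le\rho(x)<0$, replace $(a_+,a_-,\rho)$ by $(a_-,a_+,-\rho)$.

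Neither replacement changes $a$ on $Q\setminus\Gamma$. We may therefore assume that $\rho(x)\ge0$, and that $|\rho|\le1$ and $|\nabla\rho|\ge1/\Lambda$ on $Q$.

### The chart

On $Q$, define
$$\alpha_\pm=\nabla\rho\cdot a_\pm\nabla\rho,\qquad\beta=\frac{(a_+-a_-)\nabla\rho}{\alpha_-}.$$
Then $1+\nabla\rho\cdot\beta=\alpha_+/\alpha_-$.

Let $\nu=\nabla\rho(x)$. Using a fixed Householder rule, choose a $(d-1)\times d$ matrix $B$ with orthonormal rows and $Ba_+(x)\nu=0$. Set
$$\Psi_+(y)=\big(B(y-x),\rho(y)\big),\qquad\Psi(y)=\Psi_+(y)+\min(\rho(y),0)\,D\Psi_+(y)\beta(y).$$
The map $\Psi$ is continuous on $Q$. It is $C^2$ up to $\Gamma$ on each side, with first and second derivatives bounded by $C$. Its last component is $\rho$ on $D_+$ and $\rho\,\alpha_+/\alpha_-$ on $D_-$. So it maps $D_\pm\cap Q$ into $\{\pm\eta>0\}$.

On $\Gamma$, the derivative of $\Psi$ from the negative side is $D\Psi_-=D\Psi_+(I+\beta\nabla\rho^{\mathsf T})$. Therefore
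$$D\Psi_-\,a_-\nabla\rho=D\Psi_+\,a_+\nabla\rho\qquad\text{on }\Gamma\cap Q. \tag{7}$$

Let $\Psi^0:\mathbb R^d\to\mathbb R^d$ be given by the same formula, with $a_\pm$ frozen at $x$ and $\rho$ replaced by $\rho^0(y)=\rho(x)+\nu\cdot(y-x)$. It is continuous. It maps $\{\pm\rho^0\ge0\}$ affinely onto $\{\pm\eta\ge0\}$, with matrices
$$M_+=\begin{pmatrix}B\\ \nu^{\mathsf T}\end{pmatrix},\qquad M_-=M_+\big(I+\beta(x)\nu^{\mathsf T}\big).$$

In the rest of this paragraph, all coefficients are evaluated at $x$. In the orthonormal basis formed by the rows of $B$ and $a_+\nu/|a_+\nu|$, the matrix $M_+$ differs from $I$ only in its last row. Its last diagonal entry is $\alpha_+/|a_+\nu|$. Also $(I+\beta\nu^{\mathsf T})^{-1}=I-(\alpha_-/\alpha_+)\beta\nu^{\mathsf T}$. Hence $\|M_\pm\|,\|M_\pm^{-1}\|\le C$, and $\Psi^0$ is a $C$-bi-Lipschitz bijection with an explicit inverse. We have $M_\pm a_\pm\nu=(0,\alpha_+)$, and the last row of $M_\pm$ is a multiple of $\nu^{\mathsf T}$. It follows that
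$$M_\pm a_\pm M_\pm^{\mathsf T}=\begin{pmatrix}\Sigma_\pm&0\\0&\kappa_\pm^{-2}\end{pmatrix},\qquad\kappa_+^2=\frac1{\alpha_+},\quad\kappa_-^2=\frac{\alpha_-}{\alpha_+^2}, \tag{8}$$
for matrices $\Sigma_\pm$ with the bounds required in Section 2. Moreover,
$$\kappa_+^2|\det M_+|=\kappa_-^2|\det M_-|=\frac1{|a_+\nu|}=:J\in[1/C,C]. \tag{9}$$

Since $\rho(x)\ge0$, we have $|\min(\rho(y),0)|\le C|y-x|$. Also $|\rho(y)-\rho^0(y)|\le C|y-x|^2$. Thus, on $Q$,
$$|\Psi(y)-\Psi^0(y)|\le C|y-x|^2,\qquad\|D\Psi(y)-M_\pm\|\le C|y-x|\quad(y\in D_\pm). \tag{10}$$
In particular, $|\Psi(y)-\Psi(x)|\ge|y-x|/C$ on $Q$.

Let $g$ be the flat kernel with the parameters (8) and $\eta_0=\rho(x)$. Then $\Psi(x)=\Psi^0(x)=\zeta_0$. Define
$$G(s,y)=J\,g(s,\Psi(y))\quad(y\in Q),\qquad G^0(s,y)=J\,g(s,\Psi^0(y))\quad(y\in\mathbb R^d).$$
By (9), $G^0(s,\cdot)$ is a probability density. It is sampled by applying $(\Psi^0)^{-1}$ to the output of Lemma 3. This will be our Euler step, with frozen coefficients and a flat interface. When $|\rho(x)|>\frac12$ for the original data, it is the Gaussian step with covariance $2sa(x)$.

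By (7) and the continuity of $\nabla_\zeta g$, both $G$ and $\nabla\rho\cdot a\nabla G$ are continuous across $\Gamma$.

Write $\mathcal A$ for the expression $\nabla\cdot(a\nabla)$ evaluated pointwise off $\Gamma$. Put $\ell=\log(1/s)$.

**Lemma 6.** Suppose $0<s\le h$, $y\in Q$ and $G(s,y)\ge1$. Then
$$|y-x|\le C\sqrt{s\ell}\le\tfrac14s^{1/3},\qquad|\nabla G|\le Cs^{-1/2}\ell^2G,$$
$$|(\mathcal A-\partial_s)G|\le\tfrac14s^{-3/4}G,\qquad G\le e^{s^{1/4}/2}\,G^0 .$$

*Proof.* The first bound follows from (4) and $|\Psi(y)-\zeta_0|\ge|y-x|/C$. The assumption $G\ge1$ also gives $L(s,\Psi(y))\le C\ell$, so Lemma 5 gives the gradient bound.

By the chain rule, (5) and (8), on $D_\pm$ we have
$$(\mathcal A-\partial_s)G=J\big(D\Psi\,a\,D\Psi^{\mathsf T}-M_\pm a_\pm(x)M_\pm^{\mathsf T}\big):\nabla^2_\zeta g+J\,(\mathcal A\Psi)\cdot\nabla_\zeta g .$$
By (10) and Lemma 5, its absolute value is at most
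$$C\big(|y-x|\,s^{-1}\ell^3+s^{-1/2}\ell^2\big)G\le Cs^{-1/2}\ell^4G\le\tfrac14s^{-3/4}G .$$

Finally, Lemma 5 shows that $1/L(s,\cdot)$ is $Cs^{-1/2}$-Lipschitz. Let $L_1=L(s,\Psi(y))$ and $L_2=L(s,\Psi^0(y))$. By (10),
$$|1/L_1-1/L_2|\le C\sqrt s\,\ell\le1/(2L_1).$$
Hence $L_2\le2L_1\le C\ell$, and
$$|\log(G/G^0)|=|L_1-L_2|\le C\sqrt s\,\ell^3\le s^{1/4}/2 .\qquad∎$$

### The subsolution

Let $F(t)=(t-1)^3/t^2$ for $t\ge1$, and $F(t)=0$ for $t\le1$. For $t\ge1$,
$$F'(t)=1-3t^{-2}+2t^{-3},\qquad F''(t)=6(t-1)t^{-4}.$$
So $F$ is $C^2$, and $F,F',F''$ are Lipschitz. For $t\ge0$,
$$t-3\le F(t)\le t,\qquad0\le F'(t)\le1,\qquad0\le t^2F''(t)\le\tfrac32 .$$
For $0<s\le h$ and $y\in Q$, define
$$w=e^{-s^{1/4}}G,\qquad\phi=F(w),$$
$$k=(\mathcal A-\partial_s)\phi=F'(w)(\mathcal A-\partial_s)w+F''(w)\,\nabla w\cdot a\nabla w. \tag{11}$$
Extend $\phi$ and $k$ by zero outside $Q$. Define also the probability density
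$$q(s,y)=\tfrac12G^0(s,y)+\tfrac12s^{-d/3}\mathbf 1_{Q_s}(y).$$

**Lemma 7.** We have $0\le\phi\le e^{-s^{1/4}/2}G^0$ and $0\le k\le s^{-3/4}q$.

*Proof.* Both $\phi$ and $k$ vanish unless $w\ge1$. Where $w\ge1$, Lemma 6 applies. It gives $y\in Q_s$ and $\phi\le w\le e^{-s^{1/4}/2}G^0$. It also gives
$$(\mathcal A-\partial_s)w=\tfrac14s^{-3/4}w+e^{-s^{1/4}}(\mathcal A-\partial_s)G\in\big[0,\tfrac12s^{-3/4}w\big].$$
So the first term of (11) lies between $0$ and $\frac12s^{-3/4}G^0$. The second term is nonnegative and at most
$$\tfrac32\Lambda\,\frac{|\nabla G|^2}{G^2}\le Cs^{-1}\ell^4\le\tfrac12s^{-13/12}\le\tfrac12s^{-3/4}s^{-d/3}.\qquad∎$$

**Lemma 8 (mean value formula).** For $0<\tau\le h$ and every bounded Borel $f$,
$$P_\tau f(x)=\int\phi(\tau,y)f(y)\,dy+\int_0^\tau\!\!\int k(s,y)\,P_{\tau-s}f(y)\,dy\,ds. \tag{12}$$

*Proof.* By Lemma 6, $\phi(s,\cdot)$ is supported in a ball $\mathcal B_s$ with centre $x$ and radius $C\sqrt{s\ell}$. This ball lies in the interior of $Q$. The function $\phi(s,\cdot)$ is continuous and is $C^2$ up to $\Gamma$ on each side. Its flux $F'(w)\nabla\rho\cdot a\nabla w$ is continuous across $\Gamma$.

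Integrating by parts on both sides of $\Gamma$ shows that $\phi(s,\cdot)\in\mathcal D(A)$ and $A\phi=\mathcal A\phi$. Also, $s\mapsto\phi(s,\cdot)$ is $C^1$ from $(0,h]$ to $L^2$.

We next check that $\phi(s,y)\,dy\to\delta_x$ as $s\to0$. The supports shrink to $x$, so it suffices to show that the mass tends to 1. This follows from three facts.

* By (4), $\int_{\mathcal B_s}G^0\to1$.
* By (3), Lemma 4 and (10), $|G-G^0|\le e^Cs^{-(d+1)/2}|y-x|^2$. Hence $\int_{\mathcal B_s}|G-G^0|=O(\sqrt s\,\ell^{1+d/2})\to0$.
* We have $|\phi-e^{-s^{1/4}}G|\le3$, and the volume of $\mathcal B_s$ tends to 0.

Now let $f\in C_c^\infty$. The function $s\mapsto\langle\phi(s),P_{\tau-s}f\rangle_{L^2}$ is continuous on $(0,\tau]$ and tends to $P_\tau f(x)$ as $s\to0$. It is $C^1$ on $(0,\tau)$. By self-adjointness, its derivative is
$$\langle\partial_s\phi-A\phi,P_{\tau-s}f\rangle=-\langle k(s),P_{\tau-s}f\rangle .$$
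This is integrable by Lemma 7, and integration gives (12).

Both sides of (12) are integrals of $f$ against finite measures. So the identity extends to all bounded Borel $f$. ∎

## 4. The scheme

Given $\bar X_j$, set $x=\bar X_j$ and $\tau=h$, and proceed as follows. The functions $G^0,\phi,k,q$ are always those built at the current point $x$.

> **Euler step.** Propose $Y\sim G^0(\tau,\cdot)$. With probability $\phi(\tau,Y)/G^0(\tau,Y)$, output $\bar X_{j+1}=Y$. Otherwise go to the correction.
>
> **Correction.** Propose $S=\tau U^4$, with $U$ uniform on $(0,1)$, and $Y\sim q(S,\cdot)$. Accept with probability $S^{3/4}k(S,Y)/q(S,Y)$. Repeat until a pair is accepted. Then replace $(\tau,x)$ by $(\tau-S,Y)$ and go back to the Euler step.

By Lemma 7, both acceptance probabilities lie in $[0,1]$. Each proposal needs new coefficient data only at $Y$.

**Proof of Theorem 1, parts 1 and 2.** Call an Euler step, together with the correction that may follow it, a *round*. Let $\delta$ be the probability that the Euler step is rejected. By (12) with $f=1$,
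$$\delta=1-\int\phi(\tau,y)\,dy=\int_0^\tau\!\!\int k\,dy\,ds .$$
Lemma 7 gives
$$\tfrac14\tau^{1/4}\le1-e^{-\tau^{1/4}/2}\le\delta\le4\tau^{1/4}\le\tfrac12. \tag{13}$$
The variable $S$ has density $\frac14\tau^{-1/4}s^{-3/4}$ on $(0,\tau)$. A single correction proposal therefore yields an accepted pair with sub-density $k/(4\tau^{1/4})$. Its acceptance probability is $\delta/(4\tau^{1/4})\ge1/16$, and the pair eventually accepted has density $k/\delta$.

So a round has two possible outcomes. It outputs $y$ with sub-density $\phi(\tau,y)$, or it moves to $(\tau-s,y)$ with sub-density $k(s,y)$.

Regard an output $y$ as the absorbing state $(0,y)$. By (12), the value $P_\tau f(x)$ at the current state is a bounded martingale indexed by the rounds. By (13), absorption occurs almost surely. Hence
$$\mathbb E\big[f(\bar X_{j+1})\mid\bar X_0,\dots,\bar X_j\big]=P_hf(\bar X_j),$$
which proves part 1.

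The conditional expected number of proposals in a round is
$$1+\delta\cdot\frac{4\tau^{1/4}}{\delta}\le1+4h^{1/4}.$$
The expected number of rounds per output is at most $(1-4h^{1/4})^{-1}$. Therefore
$$\mathbb EN\le n\,\frac{1+4h^{1/4}}{1-4h^{1/4}}\le n(1+16h^{1/4}).$$

For the tail bound, let the scheme run indefinitely. Whatever the past, the next two proposals produce an output with probability at least $\frac1{16}\cdot\frac12=\frac1{32}$. So the number of outputs among the first $m$ proposals stochastically dominates a binomial variable $Z$ with parameters $\lfloor m/2\rfloor$ and $1/32$. Thus
$$\mathbb P(N>m)\le\mathbb P(Z\le n-1)\le e^{n-1}\,\mathbb Ee^{-Z}\le e^{n-1-\lfloor m/2\rfloor/64}\le e^{n-m/128}.\qquad∎$$

## 5. The number of operations

The acceptance probabilities involve the integral $g_2$. We show that the acceptance decisions can nevertheless be made exactly in our model of computation.

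**Lemma 9.** For $m\ge1$, the value of $g(1,\zeta)$ and its one-sided $\zeta$-derivatives of orders 1 and 2 can be computed to within $e^{-m}$ with $(Cm)^c$ operations.

*Proof.* By Lemma 4, the derivatives of order at most 3 are bounded by $e^C$. Use difference quotients with step $e^{-C-m}$, directed away from $\eta=0$. These reduce the problem to computing values of $g(1,\cdot)$ to within $e^{-Cm}$. The term $g_1$ is elementary. For $g_2$, write
$$g_2(1,\zeta)=\int_0^1V(\theta)\,\Phi_{\Sigma(\theta)}(z)\,d\theta,\qquad V(\theta)=\int_0^\infty H_\theta(b_+)H_{1-\theta}(b_-)\,dl\ge0 .$$
By (2), $\int_0^1V\le C$.

On a complex disc $|\theta-\frac12|\le\frac12+\frac1C$, the real part of $\Sigma(\theta)$ is at least $I/C$. Simultaneous diagonalisation of the real and imaginary parts shows that
$$\operatorname{Re}\big(\Sigma(\theta)^{-1}\big)\ge0,\qquad|\det\Sigma(\theta)|\ge\det\operatorname{Re}\Sigma(\theta).$$
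So $\theta\mapsto\Phi_{\Sigma(\theta)}(z)$ is holomorphic on this disc and bounded by $e^C$, uniformly in real $z$. By Cauchy's estimates, its Taylor polynomial of degree $p$ at $\frac12$ has error at most $e^{C-p/C}$ on $[0,1]$. A degree $p\le Cm$ therefore suffices. The coefficients are obtained by power series arithmetic in $(Cp)^c$ operations.

It remains to compute the moments $\int_0^1\theta^jV(\theta)\,d\theta$ for $j\le p$. The $j$-th moment is the value at $s=1$ of the continuous function
$$s\mapsto\int_0^\infty\!\!\int_0^st^jH_t(b_+)H_{s-t}(b_-)\,dt\,dl .$$
Its Laplace transform is
$$(-\partial_\mu)^j\,\frac{e^{-\sqrt\mu\,(r_0+r^+)-\sqrt\lambda\,r^-}}{\kappa_+\sqrt\mu+\kappa_-\sqrt\lambda}\,\bigg|_{\mu=\lambda}.$$
Put $\mu=\lambda(1+\epsilon)$ and expand in $\epsilon$. With $b=r_0+|r|$, the transform becomes a linear combination of
$$\lambda^{-i/2}e^{-b\sqrt\lambda},\qquad j+1\le i\le2j+1 .$$
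Its coefficients are computable in a number of operations polynomial in $j$. The inverse transforms $I_i$ of these functions at $s=1$ are repeated integrals of the error function:
$$I_1=\pi^{-1/2}e^{-b^2/4},\qquad I_2=\operatorname{erfc}(b/2),\qquad I_{i+2}=\frac{2I_i-bI_{i+1}}{i}.$$
So all the moments are computed exactly, with $(Cp)^c$ operations. ∎

**Proof of Theorem 1, part 3.** Building the chart and drawing a proposal take at most $C$ operations.

Consider a proposal $Y$ with time parameter $s$, equal to $\tau$ or $S$. It is rejected if $Y\notin Q$. Otherwise, recall that $\phi$ and $k$ vanish unless $w\ge1$, in which case $G^0\ge w\ge1$. So the two acceptance probabilities equal
$$\frac{\phi}{\max(G^0,1)}\qquad\text{and}\qquad\frac{s^{3/4}k}{\max(q,1/2)} .$$
By (3), (5) and (11), these are explicit functions of $g(1,\cdot)$ and its first two derivatives at two points. These inputs are bounded by $e^C$, and $F,F',F''$ are Lipschitz. An error $\epsilon\le1$ in the inputs therefore causes an error at most $e^Cs^{-C}\epsilon$ in the result. By Lemma 9, an approximation $\pi_j$ of the acceptance probability with error at most $2^{-j}$ costs $(C(j+\ell))^c$ operations.

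We now use the series method [D]. Draw a uniform variable $U'$. Compute $\pi_1,\pi_2,\dots$ until $|U'-\pi_j|>2^{-j}$, and accept if $U'<\pi_j$. This decision is exact. Stage $j$ fails to decide with probability at most $4\cdot2^{-j}$. Given the past and the proposal, the expected cost is thus at most $(C\log(1/s))^c$.

It remains to control $\log(1/s)$. Let $N_1$ be the number of proposals used to pass from $\bar X_j$ to $\bar X_{j+1}$. By Section 4, $\mathbb P(N_1>2i)\le(31/32)^i$.

Attach an independent uniform variable $U_i$ to the $i$-th proposal, to serve as $U$ if that proposal belongs to a correction. The time parameter $s_i$ of the $i$-th proposal satisfies
$$\log\frac1{s_i}\le\log\frac1h+\sum_{i'\le i}\log\frac1{U_{i'}^4(1-U_{i'}^4)} .$$
The summands have finite moments of all orders. By the Cauchy–Schwarz and Minkowski inequalities, the expected cost of one output is at most
$$\sum_{i\ge1}\mathbb P(N_1\ge i)^{1/2}\,\big(C\,i\log(1/h)\big)^c\le\big(C'\log(1/h)\big)^c .$$
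Summing over the $n$ outputs completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Let $r(x)=x/\sqrt{a(x)}$ and
$$v(t,r)=(1+t)^{-1/2}e^{-r^2/(4(1+t))}.$$
Then $\partial_tv=\partial_r^2v$. Each function $x\mapsto\partial_r^{2j}v(t,r(x))$ is continuous, decays rapidly, and has zero one-sided derivatives at $0$. Hence $u_0\in\mathcal D(A^j)$ for all $j$, and $u(t,x)=v(t,r(x))$.

**The scheme.** Write $X_j=X_j^{\rm EM}$ and $h=1/n$. The scheme of [EM, Section 4.2] first sets
$$\hat X_j=X_{j-1}+\sqrt{2a(X_{j-1})h}\;\xi_j,$$
where the $\xi_j$ are independent standard normal variables. It then sets $X_j=\hat X_j\,a(\hat X_j)/a(X_{j-1})$.

Put $R_j=r(X_j)/\sqrt{2h}$ and $\hat R_j=R_{j-1}+\xi_j$. Then $R_j=K\hat R_j$ at a down-crossing of $0$, $R_j=\hat R_j/K$ at an up-crossing, and $R_j=\hat R_j$ otherwise. Since $v$ solves the heat equation, telescoping gives
$$u(1,0)-\mathbb Eu_0(X_n)=\sum_{j=1}^n\mathbb E\Big[v\big(1-jh,\sqrt{2h}\,\hat R_j\big)-v\big(1-jh,\sqrt{2h}\,R_j\big)\Big]. \tag{14}$$

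Let $\mathcal N$ be the number of down-crossings in the first $n$ steps. There are at most $\mathcal N$ up-crossings. We will use the following fact, which follows by comparing densities.

(∗) For $b\ge0$ and $\xi$ standard normal, the law of $\xi-b$ given $\xi>b$ is stochastically dominated by that of $|\xi|$.

For $t\in[0,1]$, we have $0\le-\partial v/\partial(r^2)\le\frac14$. This derivative is at least $\frac1{16}$ when $|r|\le1$. Assume $8K^2h\le1$.

**Up-crossings.** An up-crossing contributes at least $-h\hat R_j^2/2$ to the bracket in (14). By (∗), the total expected contribution of up-crossings is at least $-h\,\mathbb E\mathcal N/2$.

**Down-crossings.** Every down-crossing contributes a nonnegative amount. Call it *good* if $\hat R_j\in[-2,-1]$. A good down-crossing contributes at least $(K^2-1)h/8$.

During a sojourn in $[0,\infty)$, the chain $R$ is a Gaussian random walk. By (∗), it visits $[0,1]$ before leaving with probability at least $\frac12$. From $[0,1]$, the next step is a good down-crossing with probability at least $\mathbb P(2\le\xi\le3)>0.02$.

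So, conditionally on the past at its start, each sojourn ends with a good down-crossing with probability at least $0.01$. At least $\mathcal N$ sojourns start by time $n$, and at most one of them is unfinished at time $n$. The expected number of good down-crossings by time $n$ is therefore at least $0.01\,\mathbb E\mathcal N-1$.

Since $0.01(K^2-1)\ge8$, we obtain from (14)
$$u(1,0)-\mathbb Eu_0(X_n)\ge h\Big(\tfrac12\mathbb E\mathcal N-\tfrac18K^2\Big). \tag{15}$$

**The number of crossings.** The process $M_j=X_j/a(X_j)$ is a martingale. Its increments are conditionally Gaussian, with variance between $2h/K^2$ and $2h$. Hence $\mathbb EM_n^2\ge2/K^2$ and $\mathbb EM_n^4\le12$. Hölder's inequality gives $\mathbb E|M_n|\ge c_K>0$, with $c_K$ independent of $n$.

With the convention $\operatorname{sgn}0=1$,
$$|M_j|-|M_{j-1}|=\operatorname{sgn}(M_{j-1})(M_j-M_{j-1})+2|M_j|\,\mathbf 1_{\{\text{step }j\text{ is a crossing}\}} .$$
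Summing, taking expectations and using (∗) gives $\mathbb E|M_n|\le4\sqrt{2h}\;\mathbb E\mathcal N$. Thus $\mathbb E\mathcal N\ge c_K\sqrt n/(4\sqrt2)$, and (15) proves the theorem. ∎
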